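\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{sublemma}[thm]{Sublemma}
\newtheorem{prop}[thm]{Proposition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\tM{\widetilde{\mathcal M}}
\def\tnu{\widetilde\nu}

\title{A short proof of strong mixing for the infinite horizon Lorentz gas flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
P\`ene and Terhesiu proved that the $\Z^d$-periodic Lorentz gas flow with infinite horizon is strongly mixing, at rate $(t\log t)^{-d/2}$, for all continuous compactly supported observables. We give a short proof of their theorem, which uses neither a local limit theorem nor local large deviations. We count the returns to the base of a Young tower with a smooth weight. Summation by parts then bounds the resulting Fourier integral, and the limit follows by dominated convergence. No separate tightness argument is needed for the infinite free flights in the supports of the observables.
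\end{abstract}

\section{Introduction and main result}\label{sec:intro}

This paper concerns the correlations of the $\Z^d$-periodic Lorentz gas~\cite{Lorentz05} in continuous time, for $d=1$ or $d=2$. Set $\mathcal D_2:=\R^2$ and $\mathcal D_1:=\R\times(\R/\Z)$. The domain $\Omega_d$ is obtained by removing from $\mathcal D_d$ a nonempty, locally finite, $\Z^d$-periodic family of open convex obstacles. Their closures are pairwise disjoint, and their boundaries are $\mathcal C^3$ with nonvanishing curvature. A particle travels in $\Omega_d$ with unit speed and is reflected elastically by the obstacles. This defines a flow $(\Phi_t)_t$ on $\tM:=\Omega_d\times\mathbb S^1$, where incoming and outgoing vectors are identified at the boundary. The flow preserves the Lebesgue measure $\tnu$, which we scale so that one period has mass $1$. We write $q_t\in\R^d$ for the first $d$ coordinates of the position at time $t$.

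We assume that the horizon is fully dimensional infinite: $\Omega_d$ contains $d$ unbounded corridors, which are not parallel if $d=2$. The particle is then superdiffusive. By the work of Sz\'asz and Varj\'u~\cite{SV07}, and of Chernov and Dolgopyat~\cite{CD09} in continuous time,
\begin{equation}\label{eq:Sigma}
\frac{q_t-q_0}{a_t}\Longrightarrow\mathcal N(0,\Sigma)\, ,\qquad\mbox{where }a_t:=\sqrt{t\log t}\, ,
\end{equation}
for a positive definite matrix $\Sigma$ and any absolutely continuous initial distribution.

Since $\tnu$ is infinite, correlations of integrable observables have to be rescaled in order to have a nontrivial limit. For the collision \emph{map}, this limit comes from the local limit theorem (LLT) for the cell change: see~\cite{SV04} for finite horizon and~\cite{SV07,PT21} for infinite horizon. For the \emph{flow} with finite horizon, it was obtained in~\cite{DN20} and refined in~\cite{DNP22}. The flow with infinite horizon was treated by P\`ene and Terhesiu, whose main result we reprove here.

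\begin{thm}[{\cite[Theorem 1.1]{PT}}]\label{thm:main}
Let $f,g:\Omega_d\times\mathbb S^1\to\R$ be continuous and compactly supported. Then\footnote{The constant $\mathfrak g$ is the density of $\mathcal N(0,\Sigma)$ at $0$, as in the proof given in~\cite{PT}. The statement in the arXiv version of~\cite{PT} has $(\det\Sigma)^{d/2}$ in place of $(\det\Sigma)^{1/2}$, which is a misprint when $d=2$.}
\[
\lim_{t\to+\infty}a_t^d\int_{\tM}f\cdot g\circ\Phi_t\,d\tnu
=\mathfrak g\int_{\tM}f\,d\tnu\int_{\tM}g\,d\tnu\, ,
\qquad \mathfrak g:=\frac1{(2\pi)^{d/2}\sqrt{\det\Sigma}}\, .
\]
\end{thm}

The proof in~\cite{PT} estimates separately the contribution of each possible number of collisions. This requires three limit results for the pair formed by the cell change and the flight time: a central limit theorem (CLT), a mixing LLT with error terms, and a local large deviation bound adapted from~\cite{MPT24}. A tightness theorem is then needed, because the supports of $f$ and $g$ may contain arbitrarily long free flights. The recent abstract results of~\cite{MPT26} also rest on a joint LLT and joint local large deviations.

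We use none of these results. The facts about billiards that we borrow are listed in Section~\ref{sec:previous}: ergodicity, the Young tower, the CLT for the displacement, and the estimates of~\cite{SV07} on long flights. All of them are also inputs of~\cite{PT}. Our proof has two ingredients.
\begin{enumerate}
\item A smoothed renewal theorem, Proposition~\ref{prop:renewal}. We sum over the number $n$ of returns to the base of the tower \emph{before} estimating, and we do so with a smooth weight $\varphi(n/t)$. Summation by parts bounds $\sum_n\varphi(n/t)P_\xi^n$, where $P_\xi$ is the perturbed transfer operator, by any power of the norm of $(I-P_\xi)^{-1}$. Only the mean of the flight time enters the limit, so no joint limit theorem is required. The upper bound that comes with this result is summable over the first and the last excursion from the base, and this replaces tightness.
\item An elementary estimate, Proposition~\ref{prop:few}, for the trajectories with few returns, which the weight leaves out.
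\end{enumerate}

Several of the tools are classical. The Fourier method in renewal theory is that of~\cite[Chapter~10]{Breiman}; see~\cite{GH13} for Markov chains with drift in several dimensions. Summation by parts against a smooth cut-off is a standard device of harmonic analysis. Mixing without an LLT was obtained in~\cite{T22}, by other means, for certain $\Z$-extensions of Gibbs--Markov semiflows. Sublemma~\ref{sub:aper} is the temporal distance argument of~\cite[Section~6.11]{CM06}, used for related purposes in~\cite{BBM19,PT}. Proposition~\ref{prop:few} combines the usual truncation of large summands with two observations from~\cite{PT}: two long flights are unlikely, and in the plane a single one has to be compensated by the others. The local limit and large deviation theorems of~\cite{PT} have their own interest and are not reproved here.

Section~\ref{sec:susp} represents the flow as a suspension over a full shift. The two ingredients are stated in Section~\ref{sec:statements}, and Theorem~\ref{thm:main} is deduced from them in Section~\ref{sec:proofmixing}. They are proved in Sections~\ref{sec:prooffew} and~\ref{sec:proofrenewal}.

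\paragraph{Notation}
Both $u\ll v$ and $u=\cO(v)$ mean that $|u|\le Cv$ for some constant $C$. The time $t$ is always assumed to be large. When $d=1$, the group $\Z$ acts on the first coordinate of $\mathcal D_1$.

\section{The Lorentz gas as a suspension over a full shift}\label{sec:susp}

\subsection{Notations and previous results}\label{sec:previous}

\subsubsection*{Sinai billiard}
Let $(M,T,\mu)$ be the collision map of the billiard on the torus $\mathcal D_d/\Z^d$, with its invariant Liouville probability measure. We identify $M$ with the set of outgoing vectors based on one fixed lift of each obstacle. The flight time $\tau:M\to[\tau_{\min},\infty)$, with $\tau_{\min}>0$, and the cell change $\kappa:M\to\Z^d$ satisfy
\[
\Phi_{\tau(y)}(y)=Ty+\kappa(y)\, .
\]
Their Birkhoff sums under $T$ are $\tau_n$ and $\kappa_n$. Up to a null set, $\tM$ is the set of the points $\Phi_u(y+\ell)$ with $y\in M$, $\ell\in\Z^d$, $0\le u<\tau(y)$. In these coordinates $\tnu=\mu(\tau)^{-1}\mu\otimes\mbox{counting}\otimes du$. We use the following facts.
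\begin{itemize}
\item[(B1)] On any flat two-dimensional torus, the billiard flow outside finitely many obstacles of the above type is ergodic~\cite{Sinai70},~\cite[Chapter~6]{CM06}.
\item[(B2)] $\kappa_n/a_n\Longrightarrow\mathcal N(0,\mu(\tau)\Sigma)$, with $\Sigma$ as in~\eqref{eq:Sigma}~\cite{SV07,CD09}. By~\cite{Zweimuller07}, this holds under every probability measure that is absolutely continuous with respect to $\mu$.
\item[(B3)] Let $\mathfrak n:M\to\mathbb N_0$ be the sup norm of the cell change of the billiard lifted to the plane, so that $\tau\ll1+\mathfrak n\ll\tau$. Then $\mu(\mathfrak n>p)\ll p^{-2}$. Moreover, for every $V>0$,
\[
\mu\big(\mathfrak n=p,\ \mathfrak n\circ T^j>p^{4/5}\big)\ll p^{-3-\frac2{45}}\quad\mbox{uniformly in }1\le j\le V\log p\, .
\]
See~\cite[Propositions~11--12, Lemma~16]{SV07}; this form is recalled in~\cite[Section~3]{MPT24}.
\end{itemize}
Sum the second estimate of (B3) over $L\ll p\le L^{11/10}$, and use the first one for larger $p$. This gives, uniformly in $1\le j\le V\log L$,
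\begin{equation}\label{eq:flights}
\mu(\tau>L)\ll L^{-2}\, ,\qquad\mu(\tau>L,\ \tau\circ T^j>L)\ll L^{-2-\frac2{45}}\, .
\end{equation}

\subsubsection*{Young tower}
We use the construction of Young~\cite{Young98}, carried out for infinite horizon by Chernov~\cite{Chernov99}; see also~\cite{BBM19}. We code the natural extension of the return map to the base by its itineraries. The construction then provides a countable alphabet $\cA$, a probability measure $m$ on $X:=\cA^{\Z}$ invariant under the left shift $F$, a return time $R:\cA\to\mathbb N$ and a map $\pi:X\to M$.

Functions on $\cA$ are viewed as functions of the coordinate $x_0$. We write $[b]:=\{x_0=b\}$ and $m(b):=m([b])>0$. For a function $v$ on $X$, we set $\bar v:=\int v\,dm$ and $v_n:=\sum_{j<n}v\circ F^j$. The following properties hold for some $C_0\ge1$ and $\gamma\in(0,1)$.
\begin{itemize}
\item[(Y1)] The conditional probability $p_b(y)$ of $x_0=b$ given $(x_1,x_2,\dots)=y$ satisfies $C_0^{-1}m(b)\le p_b(y)\le C_0m(b)$. If the first $k$ letters of $y$ and $y'$ agree, then $|p_b(y)-p_b(y')|\le C_0m(b)\gamma^k$.
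\item[(Y2)] $R$ has exponential tails, $\pi\circ F=T^R\circ\pi$, and for every measurable $E\subset M$,
\[
\int_X\sum_{j=0}^{R-1}\mathbf 1_E\circ T^j\circ\pi\,dm=\bar R\,\mu(E)\, .
\]
In particular $\pi_*m\le\bar R\mu$.
\item[(Y3)] Let $k\ge0$ and suppose that $x_i=y_i$ for $|i|\le k$. Then the trajectories of $\pi x$ and $\pi y$, lifted to the plane, meet the same obstacles at the collisions $0,\dots,R(x_0)$, and $\sum_{j=0}^{R(x_0)}\operatorname{dist}(T^j\pi x,T^j\pi y)\le C_0\gamma^k$.
\item[(Y4)] The point $\pi x$ lies on a stable curve $W^s(x)$, which depends only on $(x_i)_{i\ge0}$, and on an unstable curve $W^u(x)$, which depends only on $(x_i)_{i<0}$. These curves are smooth, and monotone in the coordinates (arclength, angle). Two curves of the same type are equal or disjoint, and two curves of opposite types meet exactly once. For $n\ge0$, $T^n$ is smooth on $W^s(x)$, $T^{-n}$ is smooth on $W^u(x)$, and the lengths of the images tend to $0$ as $n\to+\infty$.
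\end{itemize}

Set $\beta:=\sqrt\gamma$. Let $\cB$ be the space of bounded functions $v:\cA^{\mathbb N_0}\to\C$ such that $v(y)-v(y')=\cO(\beta^k)$ when the first $k$ letters of $y$ and $y'$ agree. The norm $\|v\|$ is the sum of $\|v\|_\infty$ and of the best constant in this bound. By (Y1), the one-sided shift is a Gibbs--Markov map with full branches. Hence its transfer operator $Pv(y):=\sum_bp_b(y)v(by)$ has a spectral gap on $\cB$: the norm of $v\mapsto P^nv-\bar v$ decays exponentially~\cite[Section~1]{AD01}.

\subsection{Excursions and the suspension flow}\label{sec:excursions}

The \emph{excursion} of $x\in X$ consists of the first $R(x_0)$ flights of $\pi x$. Its cell change and its duration are
\[
J(x):=\kappa_{R(x_0)}(\pi x)\, ,\qquad r(x):=\tau_{R(x_0)}(\pi x)\, ,\qquad\mbox{and we set }\Psi:=(J,r)\, .
\]
By (Y2), $\bar r=\bar R\mu(\tau)<\infty$. By (Y3), $J$ depends only on $x_0$. By (Y3) and the triangle inequality, if $x_i=y_i$ for $|i|\le k$, then
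\begin{equation}\label{eq:holder}
|r(x)-r(y)|\le\sum_{j<R(x_0)}|\tau(T^j\pi x)-\tau(T^j\pi y)|\ll\gamma^k\, .
\end{equation}
So the function $\rho(b):=\sup_{[b]}r$ differs from $r$ by a bounded amount. It is integrable, and $|\Psi|\ll\rho$.

\begin{lemma}\label{lem:clt}
Under $m$, $J_n/a_n\Longrightarrow\mathcal N(0,\bar r\,\Sigma)$.
\end{lemma}
\begin{proof}
Since $R\in L^2$ and $PR\in\cB$, the correlations of $R$ decay exponentially, so $R_n$ has variance $\cO(n)$. Set $N:=\lfloor n\bar R\rfloor$ and fix $A>1$. Outside a set of measure $\cO(A^{-2})$, we have $|R_n-N|\le A\sqrt n$. There, as $J_n=\kappa_{R_n}\circ\pi$,
\[
|J_n-\kappa_N\circ\pi|\le\sum_{|j|\le A\sqrt n}|\kappa|\circ T^{N+j}\circ\pi\, .
\]
Because $\pi_*m\le\bar R\mu$, the right hand side has mean $\cO(A\sqrt n)=o(a_n)$. Thus $(J_n-\kappa_N\circ\pi)/a_n\to0$ in probability. We conclude by (B2), since $a_N^2\sim\bar Ra_n^2$.
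\end{proof}

Let $\Gamma\subset\Z^d$ be the group generated by the values of $J$. By Lemma~\ref{lem:clt} it spans $\R^d$, so it has finite index. We do not need to know whether $\Gamma=\Z^d$. Set $G:=\Gamma\times\R$ and $\mathbf e:=(0,1)\in G$. Let $dz$ be the product of $[\Z^d:\Gamma]$ times the counting measure on $\Gamma$ with the Lebesgue measure on $\R$. For $x\in X$ and $z=(\ell,u)\in G$, set $\Theta(x,z):=\Phi_u(\pi x-\ell)$. Then
\begin{equation}\label{eq:Theta}
\Theta(x,z)=\Theta(Fx,z-\Psi(x))\, ,\qquad\Phi_t(\Theta(x,z))=\Theta(x,z+t\mathbf e)\, .
\end{equation}
For a function $f$ on $\tM$, we define $f^\sharp(x,z):=f(\Theta(x,z))\,\mathbf 1_{\{0\le u<r(x)\}}$.

\begin{lemma}\label{lem:susp}
For every $f\in L^1(\tnu)$, $\displaystyle\int_{\tM}f\,d\tnu=\frac1{\bar r}\int_X\int_Gf^\sharp(x,z)\,dz\,dm(x)$.
\end{lemma}
\begin{proof}
The right hand side defines a $\Gamma$-periodic measure $\nu'$ on $\tM$. It is invariant under the flow by~\eqref{eq:Theta}, because $\{0\le u<r(x)\}$ is a fundamental domain for the measure preserving map $(x,z)\mapsto(Fx,z-\Psi(x))$. By (Y2), the same formula with $\Z^d$ in place of $\Gamma$ defines $\tnu$. Therefore the average of the translates of $\nu'$ over $\Z^d/\Gamma$ is $\tnu$. In particular $\nu'$ has a density with respect to $\tnu$. This density is an invariant function for the billiard flow on the torus $\mathcal D_d/\Gamma$. By (B1) it is constant, and the constant must be $1$.
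\end{proof}

\section{Statements of the estimate for few returns and of the renewal theorem}\label{sec:statements}

We write $q_u(x)\in\R^d$ for the first $d$ coordinates of the position of $\Phi_u(\pi x)$. The first result says that a trajectory which comes back near its starting point after time $t$ has almost always made at least $ct$ excursions.

\begin{prop}[Few returns]\label{prop:few}
There exists $c\in(0,1/\bar r)$ with the following property. Let $K>0$ and $N:=\lfloor ct\rfloor$. Let $E_t$ be the set of $x\in X$ for which some interval $[u,u+t]\subset[0,r_{N+1}(x)]$ satisfies $|q_{u+t}(x)-q_u(x)|\le K$. Then
\[
\int_{E_t}r\,dm=o(a_t^{-d})\, ,\quad\mbox{as }t\to+\infty\, .
\]
\end{prop}

With this $c$, we fix a $\mathcal C^\infty$ function $\varphi:\R\to[0,1]$ with compact support in $(0,\infty)$, equal to $1$ on $[c,2/\tau_{\min}]$. Note that $\varphi(1/\bar r)=1$. We define a measure $U_t$ on $X\times X\times G$ by
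\begin{equation}\label{eq:Ut}
\int H\,dU_t:=a_t^d\sum_{n\ge0}\varphi(n/t)\int_XH\big(x,F^nx,\Psi_n(x)-t\mathbf e\big)\,dm(x)\, .
\end{equation}

\begin{prop}[Smoothed renewal theorem]\label{prop:renewal}
\
\begin{itemize}
\item[(a)] Let $\mathcal K\subset G$ be bounded. Uniformly in $b,b'\in\cA$, in $z\in G$ and in large $t$,
\[
U_t\big([b]\times[b']\times(z+\mathcal K)\big)\ll m(b)\,m(b')\, .
\]
\item[(b)] Let $H:X\times X\times G\to\R$ be bounded and continuous, and vanish when its last variable is outside a bounded set. Then
\[
\lim_{t\to+\infty}\int H\,dU_t=\frac{\mathfrak g}{\bar r}\int H(x,y,z)\,dm(x)\,dm(y)\,dz\, .
\]
\end{itemize}
\end{prop}

\section{Proof of mixing for the Lorentz gas (Theorem~\ref{thm:main})}\label{sec:proofmixing}

In this section we assume Propositions~\ref{prop:few} and~\ref{prop:renewal}. Let $f,g$ be as in Theorem~\ref{thm:main}, and set
\[
H(x,y,w):=\int_Gf^\sharp(x,z)\,g^\sharp(y,z-w)\,dz\, .
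\]

\begin{lemma}\label{lem:H}
The function $H$ is continuous. There is a bounded set $\mathcal K\subset G$ such that, on each set $[b]\times[b']\times G$, $|H(x,y,w)|$ is at most a constant times a sum of $\cO(\rho(b)\rho(b'))$ functions of the form $\mathbf 1_{z+\mathcal K}(w)$. The constants do not depend on $b,b'$.
\end{lemma}
\begin{proof}
By (Y3) and~\eqref{eq:holder}, the excursions of two points $x,x'\in[b]$ have the same collision points and collision times up to $\cO(1)$. Both are polygonal lines run at unit speed, so $q_u(x)-q_u(x')=\cO(1)$ for $0\le u\le\rho(b)$. If $f^\sharp(x,(\ell,u))\ne0$, then $\ell=q_u(x)+\cO(1)$. Fixing $x'$, we see that all the functions $f^\sharp(x,\cdot)$ with $x\in[b]$ are supported in a bounded neighbourhood of the single curve $\{(q_u(x'),u):0\le u\le\rho(b)\}$. This neighbourhood is covered by $\cO(\rho(b))$ unit balls of $G$. The same holds for $g$, and the bound on $H$ follows.

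If $x'\to x$, then by (Y3) $f^\sharp(x',(\ell,u))\to f^\sharp(x,(\ell,u))$ whenever $u$ is not a collision time of $\pi x$. By dominated convergence, $x\mapsto f^\sharp(x,\cdot)$ is continuous with values in $L^2(G)$, and so is $y\mapsto g^\sharp(y,\cdot)$. Translation is continuous in $L^2(G)$, so $H$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $z=(\ell,u)$ with $0\le u<r(x)$. Exactly one $n\ge0$ satisfies $r_n(x)\le u+t<r_{n+1}(x)$, and this $n$ is at most $1+t/\tau_{\min}$. By~\eqref{eq:Theta},
\[
g(\Phi_t(\Theta(x,z)))=\sum_{n\ge0}g^\sharp\big(F^nx,z+t\mathbf e-\Psi_n(x)\big)\, ,
\]
where only the term with this index can be nonzero. Lemma~\ref{lem:susp} now gives
\begin{equation}\label{eq:corr}
\int_{\tM}f\cdot g\circ\Phi_t\,d\tnu=\frac1{\bar r}\sum_{n\ge0}\int_XH\big(x,F^nx,\Psi_n(x)-t\mathbf e\big)\,dm(x)\, .
\end{equation}
Inserting the factor $\varphi(n/t)$ in this sum affects only the terms with $n<ct$. A point $x$ that contributes to these terms belongs to $E_t$, where $K$ is the diameter of the union of the supports of $f$ and $g$. So the change is at most
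\[
\frac{\|g\|_\infty}{\bar r}\int_{E_t}\int_G|f^\sharp(x,z)|\,dz\,dm(x)\ll\int_{E_t}r\,dm=o(a_t^{-d})\, ,
\]
by Proposition~\ref{prop:few}. Hence
\[
a_t^d\int_{\tM}f\cdot g\circ\Phi_t\,d\tnu=\frac1{\bar r}\sum_{b,b'\in\cA}\int_{[b]\times[b']\times G}H\,dU_t+o(1)\, .
\]
By Lemma~\ref{lem:H}, Proposition~\ref{prop:renewal}(b) applies to each term of this series. By Lemma~\ref{lem:H} and Proposition~\ref{prop:renewal}(a), the term $(b,b')$ is $\cO(\rho(b)m(b)\,\rho(b')m(b'))$ uniformly in $t$. This bound is summable because $\rho$ is integrable. By dominated convergence, the limit is
\[
\frac{\mathfrak g}{\bar r^2}\int H\,dm\,dm\,dz=\frac{\mathfrak g}{\bar r^2}\int f^\sharp\,dz\,dm\int g^\sharp\,dz\,dm=\mathfrak g\int_{\tM}f\,d\tnu\int_{\tM}g\,d\tnu\, .\qedhere
\]
\end{proof}

\section{Proof of the estimate for few returns (Proposition~\ref{prop:few})}\label{sec:prooffew}

Let $r'(x)$ be the duration of the excursion of $x$ minus the length of its longest flight, and set $\rho'(b):=\sup_{[b]}r'$. By~\eqref{eq:holder}, $\rho'-r'$ is bounded.

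\begin{sublemma}\label{sub:tails}
As $L\to+\infty$, $m(\rho>L)\le L^{-2+o(1)}$ and $m(\rho'>L)\le L^{-2-\frac2{45}+o(1)}$.
\end{sublemma}
\begin{proof}
Choose $V$ such that $m(R>V\log L)\ll L^{-3}$, and set $L':=L/(2V\log L)$. Suppose that $R\le V\log L$, with $L$ large. If $\rho>L$, the excursion contains a flight longer than $L'$. If $\rho'>L$, it contains two such flights, at most $V\log L$ collisions apart. By (Y2), the excursions that visit a set $E\subset M$ have measure at most $\bar R\mu(E)$. Both bounds now follow from~\eqref{eq:flights}, applied at $L'$.
\end{proof}

In particular $\rho\in L^p$ for all $p<2$. By H\"older's inequality, for every $\delta>0$,
\begin{equation}\label{eq:hoelderineq}
\int_E\rho\,dm\ll m(E)^{\frac12-\delta}\quad\mbox{uniformly in }E\subset X\, .
\end{equation}
Applying (Y1) repeatedly, we also get, for $i_1<\dots<i_k$ and $\psi_j:\cA\to[0,\infty)$,
\begin{equation}\label{eq:quasi}
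\int_X\prod_{j=1}^k\psi_j(x_{i_j})\,dm\le\prod_{j=1}^k\big(C_0\bar\psi_j\big)\, .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:few}]
Take $c:=1/(20C_0\bar\rho)$ and $L:=t/(\log t)^2$. Consider the sets of letters $\cL:=\{\rho>L\}$ and $\cL':=\{\rho'>L\}$. The total duration of the short excursions is at most
\[
Z(x):=\sum_{j=0}^N\rho(x_j)\mathbf 1_{\{x_j\notin\cL\}}\, .
\]

\emph{Short excursions.} We have $e^{Z/L}\le\prod_{j=0}^N(1+2\rho(x_j)/L)$. Expanding the product and using~\eqref{eq:quasi},
\[
\int_Xe^{Z/L}\,dm\le(1+2C_0\bar\rho/L)^{N+1}\le e^{t/(8L)}\, .
\]
Hence $m(Z\ge t/4)\le e^{-(\log t)^2/8}$. By~\eqref{eq:hoelderineq}, the set $\{Z\ge t/4\}$ contributes $\cO(t^{-2})$ to $\int_{E_t}r\,dm$.

\emph{Long excursions.} For a set of letters $\mathcal S$, put $\epsilon(\mathcal S):=\int_{\mathcal S}\rho\,dm+t\,m(\mathcal S)$. We apply~\eqref{eq:quasi}, treating the index $0$ separately, and obtain
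\begin{align}
\int_X\rho(x_0)\sum_{0\le j\le N}\mathbf 1_{\mathcal S}(x_j)\,dm&\ll\epsilon(\mathcal S)\, ,\label{eq:one}\\
\int_X\rho(x_0)\sum_{0\le i<j\le N}\mathbf 1_{\cL}(x_i)\mathbf 1_{\cL}(x_j)\,dm&\ll\epsilon(\cL)\,t\,m(\cL)\, .\label{eq:two}
\end{align}
By Sublemma~\ref{sub:tails} and~\eqref{eq:hoelderineq},
\[
\epsilon(\cL)\le t^{-1+o(1)}\, ,\qquad\epsilon(\cL')\le t^{-1-\frac1{45}+o(1)}\, ,\qquad t\,m(\cL)\le t^{-1+o(1)}\, .
\]

Now let $x\in E_t$ with $Z(x)<t/4$. Since $r_{N+1}(x)\ge t$, one of the letters $x_0,\dots,x_N$ is in $\cL$. So~\eqref{eq:one} gives $\int_{E_t}r\,dm\le t^{-1+o(1)}$, which settles the case $d=1$.

Suppose that $d=2$. We claim that either two of the letters $x_0,\dots,x_N$ are in $\cL$, or one of them is in $\cL'$. Otherwise the particle spends all of the time interval $[u,u+t]$ in a single straight flight, except for a time at most $t/4+L$. Then
\[
|q_{u+t}(x)-q_u(x)|\ge t-2(t/4+L)>K\, ,
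\]
which contradicts $x\in E_t$. So~\eqref{eq:one} with $\mathcal S=\cL'$ and~\eqref{eq:two} give $\int_{E_t}r\,dm\le t^{-1-\frac1{45}+o(1)}=o(a_t^{-2})$.
\end{proof}

\section{Proof of the renewal theorem (Proposition~\ref{prop:renewal})}\label{sec:proofrenewal}

\subsection{Fourier perturbed operators}

We first make $\Psi$ depend only on the future, by Sinai's lemma~\cite[Lemma~1.6]{Bowen}. Let $x^*$ be obtained from $x$ by replacing all the coordinates of negative index by one fixed letter. Set
\[
\chi(x):=\sum_{n\ge0}\big(r(F^nx^*)-r(F^nx)\big)\,\mathbf e\, ,\qquad\Psi^+:=\Psi-\chi\circ F+\chi\, .
\]
By~\eqref{eq:holder}, $\chi$ is bounded, and $\chi(x)-\chi(y)=\cO(\beta^k)$ if $x_i=y_i$ for $|i|\le k$. The function $\Psi^+=(J,r^+)$ depends only on $(x_i)_{i\ge0}$, and $r^+$ has mean $\bar r$. The function $y\mapsto\Psi^+(by)$ has Lipschitz constant $\cO(1)$ in $\cB$ and supremum $\cO(\rho(b))$.

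For $\xi=(\theta,s)\in\R^d\times\R$, set
\[
P_\xi v(y):=P(e^{i\xi\cdot\Psi^+}v)(y)=\sum_{b\in\cA}p_b(y)\,e^{i\xi\cdot\Psi^+(by)}\,v(by)\, .
\]
All the bounds in this paragraph are locally uniform in $\xi$. As an operator on $\cB$, the term of index $b$ is smooth in $\xi$, has norm $\cO(m(b))$, and has derivative $\cO(m(b)\rho(b))$. Hence $\xi\mapsto P_\xi$ is $\mathcal C^1$ in operator norm, and
\begin{equation}\label{eq:Pb}
\|P_\xi\mathbf 1_{[b]}\|\ll m(b)\, .
\end{equation}
By~\cite[Section~2]{AD01}, the Doeblin--Fortet inequality $\|P_\xi^nv\|\ll\beta^n\|v\|+\|v\|_{L^1}$ holds. So $\sup_n\|P_\xi^n\|\ll1$, and the spectrum of $P_\xi$ on the unit circle consists of eigenvalues. Finally, by perturbation of the spectral gap of $P$, there is $\beta_1<1$ such that, for $\xi$ near $0$,
\begin{equation}\label{eq:gap}
P_\xi^n=\lambda_\xi^n\Pi_\xi+\cO(\beta_1^n)\, .
\end{equation}
The eigenvalue $\lambda_\xi$ and the projector $\Pi_\xi$ are $\mathcal C^1$ in $\xi$, with $\lambda_0=1$, $\Pi_0v=\bar v$ and $\partial_s\lambda|_{\xi=0}=i\bar r$.

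\begin{sublemma}\label{sub:lambda}
As $\xi\to0$, $\ 1-\lambda_\xi\sim\bar r\,\big(\langle\Sigma\theta,\theta\rangle\log(1/|\theta|)-is\big)$.
\end{sublemma}
\begin{proof}
By~\eqref{eq:gap} and Lemma~\ref{lem:clt}, $\lambda_{(\zeta/a_n,0)}^n\to e^{-\bar r\langle\Sigma\zeta,\zeta\rangle/2}$ locally uniformly in $\zeta\in\R^d$. Taking the continuous logarithms that vanish at $\zeta=0$, we get
\[
n\big(1-\lambda_{(\zeta/a_n,0)}\big)\to\tfrac12\bar r\langle\Sigma\zeta,\zeta\rangle\quad\mbox{locally uniformly.}
\]
Given a small $\theta\neq0$, choose $n$ with $1\le a_n|\theta|\le2$. Then $a_n^2/n=\log n\sim2\log(1/|\theta|)$, so $1-\lambda_{(\theta,0)}\sim\bar r\langle\Sigma\theta,\theta\rangle\log(1/|\theta|)$. Since $\lambda$ is $\mathcal C^1$, we also have $\lambda_{(\theta,s)}-\lambda_{(\theta,0)}=i\bar rs+o(s)$. One main term is real and the other is imaginary, so both errors are negligible compared with their sum.
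\end{proof}

Let $\Gamma^*:=\{\theta\in\R^d:\theta\cdot\Gamma\subset2\pi\Z\}$. Let $D$ be the set of points of $\R^d$ that are at least as close to $0$ as to any other point of $\Gamma^*$. It is a compact neighbourhood of $0$, a fundamental domain of $\Gamma^*$ up to a null set, and $D\cap\Gamma^*=\{0\}$.

\begin{sublemma}\label{sub:aper}
For every $\xi\in(D\times\R)\setminus\{0\}$, the operator $I-P_\xi$ is invertible on $\cB$.
\end{sublemma}
\begin{proof}
Suppose that $I-P_\xi$ is not invertible. Then $P_\xi v=v$ for some nonzero $v\in\cB$. We have $|v|\le P|v|$, and both sides have the same integral. So $|v|$ is $P$-invariant, hence constant, say equal to $1$. The equation $P_\xi v=v$ now writes $v(y)$ as a convex combination, with positive weights, of numbers of modulus $1$. Thus $v\circ F=e^{i\xi\cdot\Psi^+}v$ everywhere. The function $V:=v\,e^{i\xi\cdot\chi}$ is uniformly continuous on $X$, and
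\begin{equation}\label{eq:cob}
V\circ F=e^{i\xi\cdot\Psi}\,V\, .
\end{equation}

We first show that $s=0$. Consider the $1$-form $\omega:=\vec v\cdot dq$ on $M$, where $q$ and $\vec v$ are the position and the velocity. Its differential is a constant multiple of the area form of $\mu$. A reflection preserves the tangential part of the velocity. So differentiating the length of a flight gives $d\tau=T^*\omega-\omega$ wherever $T$ is smooth.

Suppose that $x_i=y_i$ for all $i\ge0$, and let $W$ be the arc of $W^s(x)$ from $\pi x$ to $\pi y$. Then $J_n(x)=J_n(y)$, $V(F^nx)/V(F^ny)\to1$, and by (Y4)
\[
r_n(x)-r_n(y)=\int_W\omega-\int_{T^{R_n(x)}W}\omega\longrightarrow\int_W\omega\, .
\]
Therefore~\eqref{eq:cob} gives
\begin{equation}\label{eq:holonomy}
V(y)=V(x)\exp\Big(is\int_W\omega\Big)\, .
\end{equation}
If instead $x_i=y_i$ for all $i<0$, and $W$ is the arc of $W^u(x)$ from $\pi x$ to $\pi y$, then $r_n(F^{-n}y)-r_n(F^{-n}x)\to\int_W\omega$. Iterating~\eqref{eq:cob} backwards gives~\eqref{eq:holonomy} again.

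Fix $x\in X$ and a large $k$. The measure $\pi_*m$ gives no mass to curves. So we can choose $y$ with $y_i=x_i$ for $|i|\le k$ and $\pi y\notin W^s(x)\cup W^u(x)$. The points $x$ and $y$, together with the two points obtained by exchanging their pasts, project to the corners of a quadrilateral. Its sides lie on $W^s(x)$, $W^u(y)$, $W^s(y)$ and $W^u(x)$. By (Y3) and (Y4), its boundary is a simple closed curve of diameter $\cO(\gamma^k)$. Applying~\eqref{eq:holonomy} along the four sides, we obtain $s\oint\omega\in2\pi\Z$. By Stokes' theorem, $\oint\omega$ is nonzero and tends to $0$ as $k\to+\infty$. Hence $s=0$.

Evaluating~\eqref{eq:cob} at the fixed points $(\dots,b,b,b,\dots)$ now gives $e^{i\theta\cdot J(b)}=1$ for every $b\in\cA$. So $\theta\in D\cap\Gamma^*$, and $\xi=0$.
\end{proof}

Fix $s_0>0$. Near $\xi=0$, \eqref{eq:gap} gives $(I-P_\xi)^{-1}=(1-\lambda_\xi)^{-1}\Pi_\xi+\cO(1)$. We use Sublemma~\ref{sub:lambda} there, and Sublemma~\ref{sub:aper} with compactness elsewhere. This yields, for all nonzero $\xi\in D\times[-s_0,s_0]$,
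\begin{equation}\label{eq:resolvent}
\|(I-P_\xi)^{-1}\|\ll\big(|s|+|\theta|^2\log(e+1/|\theta|)\big)^{-1}\, .
\end{equation}

\subsection{Summation with a smooth weight}

The next lemma is the key step. Fix an integer $k\ge0$. For $t$ so large that $\varphi(n/t)=0$ when $n\le k$, and for $(\zeta,\sigma)\in\R^d\times\R$, set
\[
S_t(\xi):=\frac1t\sum_{n>k}\varphi(n/t)\,P_\xi^{n-k}\, ,\qquad\xi_t:=\Big(\frac\zeta{a_t},\frac\sigma t\Big)\, .
\]

\begin{lemma}\label{lem:key}
Uniformly in $t$, $\zeta$ and $\sigma$ such that $\xi_t\in D\times[-s_0,s_0]$,
\begin{equation}\label{eq:dom}
\|S_t(\xi_t)\|\ll(1+|\zeta|+|\sigma|)^{-4}\, .
\end{equation}
For fixed $(\zeta,\sigma)$, $S_t(\xi_t)$ converges in norm to $\Lambda(\zeta,\sigma)\Pi_0$ as $t\to+\infty$, where
\[
\Lambda(\zeta,\sigma):=\int_0^\infty\varphi(u)\,e^{-u\bar r\left(\frac12\langle\Sigma\zeta,\zeta\rangle-i\sigma\right)}\,du\, .
\]
\end{lemma}
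\begin{proof}
The powers of $P_\xi$ are uniformly bounded, so $\|S_t(\xi)\|\ll1$. Multiplying $S_t(\xi)$ by $(I-P_\xi)^4$ replaces the sequence $(\varphi(n/t))_n$ by its fourth difference. That sequence is $\cO(t^{-4})$ and has $\cO(t)$ nonzero terms. Hence $\|(I-P_\xi)^4S_t(\xi)\|\ll t^{-4}$, and by~\eqref{eq:resolvent},
\[
\|S_t(\xi)\|\ll\big(1+t|s|+t|\theta|^2\log(e+1/|\theta|)\big)^{-4}\, .
\]
Take $\xi=\xi_t$, so that $t|s|=|\sigma|$. The function $u\mapsto u\log(e+1/u)$ is increasing. So if $|\zeta|\ge1$, that is if $|\theta|\ge1/a_t$, then
\[
t|\theta|^2\log(e+1/|\theta|)\ge t|\theta|\,\frac{\log a_t}{a_t}=|\zeta|\,\frac{\log a_t}{\log t}\ge\frac{|\zeta|}2\, .
\]
This proves~\eqref{eq:dom}.

For fixed $(\zeta,\sigma)$, Sublemma~\ref{sub:lambda} gives $t(1-\lambda_{\xi_t})\to\bar r(\frac12\langle\Sigma\zeta,\zeta\rangle-i\sigma)$. By~\eqref{eq:gap}, $S_t(\xi_t)$ therefore differs by $o(1)$ from a Riemann sum for $\Lambda(\zeta,\sigma)\Pi_0$.
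\end{proof}

Since $d+1\le3$, the bound~\eqref{eq:dom} is integrable on $\R^{d+1}$. Fourier inversion in $\sigma$, followed by a Gaussian integral in $\zeta$, gives
\begin{equation}\label{eq:constant}
\frac1{(2\pi)^{d+1}}\int_{\R^{d+1}}e^{-i\sigma}\Lambda(\zeta,\sigma)\,d\sigma\,d\zeta
=\frac{\varphi(1/\bar r)}{\bar r\,(2\pi)^d}\int_{\R^d}e^{-\frac12\langle\Sigma\zeta,\zeta\rangle}\,d\zeta=\frac{\mathfrak g}{\bar r}\, .
\end{equation}

\subsection{Concluding the proof of Proposition~\ref{prop:renewal}}

Define $U_t^+$ by~\eqref{eq:Ut} with $\Psi^+$ in place of $\Psi$. Then $U_t$ is the image of $U_t^+$ under the homeomorphism $(x,y,z)\mapsto(x,y,z+\chi(y)-\chi(x))$. This map preserves $m\otimes m\otimes dz$ and moves $z$ by a bounded amount. So it suffices to prove (a) and (b) for $U_t^+$.

Consider the positive integrable function on $G$ given by
\[
h_0(\ell,u):=e^{-|\ell|}\Big(\frac{\sin^2u}{u^2}+\frac{\sin^2(u+1)}{(u+1)^2}\Big)\, .
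\]
Let $h(z):=h_0(z)e^{i\eta\cdot z}$, with $\eta\in\R^{d+1}$ fixed. Its Fourier transform $\widehat h(\xi):=\int_Gh(z)e^{-i\xi\cdot z}\,dz$ is bounded and continuous, and vanishes for $|s|$ larger than some $s_0$. With our normalization of $dz$,
\[
h(z)=\frac1{(2\pi)^{d+1}}\int_{D\times\R}\widehat h(\xi)\,e^{i\xi\cdot z}\,d\xi\, .
\]
We insert this in~\eqref{eq:Ut} and substitute $\xi=\xi_t$. For measurable $A,B\subset X$ and $z_0\in G$, we get
\begin{equation}\label{eq:Fourier}
\int_{A\times B\times G}h(z-z_0)\,dU_t^+=\frac1{(2\pi)^{d+1}}\int_{a_tD\times\R}\widehat h(\xi_t)\,e^{-i\sigma-i\xi_t\cdot z_0}\,I_t(\xi_t)\,d\zeta\,d\sigma\, ,
\end{equation}
where
\[
I_t(\xi):=\frac1t\sum_{n\ge0}\varphi(n/t)\int_X\mathbf 1_A\,e^{i\xi\cdot\Psi^+_n}\,\mathbf 1_B\circ F^n\,dm\, .
\]

\begin{proof}[Proof of Proposition~\ref{prop:renewal}(a)]
Take $A=[b]$, $B=[b']$, $h=h_0$ and $k=1$. Then
\[
I_t(\xi)=\int_{[b']}S_t(\xi)\big(P_\xi\mathbf 1_{[b]}\big)\,dm\, .
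\]
By~\eqref{eq:Pb} and~\eqref{eq:dom}, the quantity~\eqref{eq:Fourier} is $\cO(m(b)m(b'))$, uniformly in $z_0$. This proves (a), because $h_0$ is bounded away from $0$ on $\mathcal K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:renewal}(b)]
Let $A$ and $B$ be cylinders, possibly equal to $X$, defined by coordinates in $[-k,k]$. Then $v:=\mathbf 1_A\circ F^k$ and $w:=\mathbf 1_B\circ F^k$ belong to $\cB$. We compose the integrand in $I_t$ with $F^k$, and use $\Psi^+_n\circ F^k=\Psi^+_{n-k}\circ F^k+\Psi^+_k\circ F^n$. This gives
\[
I_t(\xi)=\int_Xw\,e^{i\xi\cdot\Psi_k^+}\,S_t(\xi)(P^kv)\,dm\, .
\]
By Lemma~\ref{lem:key}, $I_t(\xi_t)$ satisfies the bound~\eqref{eq:dom} and converges to $\Lambda(\zeta,\sigma)m(A)m(B)$. Take $z_0=0$ in~\eqref{eq:Fourier}. By dominated convergence and~\eqref{eq:constant},
\[
\lim_{t\to+\infty}\int_{A\times B\times G}e^{i\eta\cdot z}h_0(z)\,dU_t^+=\frac{\mathfrak g}{\bar r}\,m(A)\,m(B)\int_Ge^{i\eta\cdot z}h_0(z)\,dz\, ,
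\]
for every $\eta\in\R^{d+1}$.

By L\'evy's continuity theorem, the finite measures $h_0U_t^+$ converge to $(\mathfrak g/\bar r)\,m\otimes m\otimes h_0\,dz$ on every set $A\times B\times(\{\ell\}\times I)$, where $I$ is an interval. Their total masses converge too. These sets are stable under finite intersections, and every open subset of $X\times X\times G$ is a countable union of them. So the convergence holds weakly~\cite[Theorem~2.2]{Billingsley}. Testing it against the bounded continuous function $H/h_0$ proves (b).
\end{proof}

\end{document}
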